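\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\I}{\mathscr I}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\DN}{\mathsf{DN}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[The Dirichlet-to-Neumann gluing formula]
{The gluing formula for the Dirichlet-to-Neumann determinant by Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wentworth's Mayer--Vietoris formula for the determinant of the Dirichlet-to-Neumann operator of a surface. The proof is block Gaussian elimination on the boundary of the cut surface. It uses no determinants of Laplacians on surfaces, no conformal invariance, and no earlier gluing theorem. It also corrects the numerical constant in the formula: when the cut produces $p$ pieces, the factor $2$ should be $2^{p-1}/p$.
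\end{abstract}

\maketitle

\section{Statement of results}

Consider a compact, connected, oriented Riemannian surface $(M,g)$ with $\partial M\neq\emptyset$. Its Dirichlet-to-Neumann operator $\DN(M)$ sends a function on $\partial M$ to the outward normal derivative of its harmonic extension. Writing $\Det^\ast$ for the zeta-regularized product of nonzero eigenvalues and $\ell$ for length, put
\[
\I(M):=\frac{\Det^\ast\DN(M)}{\ell(\partial M)}\ .
\]
Edward and Wu \cite{EW} found that $\I=1$ for simply connected planar domains, and Guillarmou and Guillop\'e \cite{GG} showed that $\I(M)$ depends only on the conformal class of $g$. Expressions for $\I(M)$ through periods of the double of $M$ were recently obtained for connected boundary \cite{KK} and for planar domains \cite{KKN}. Wentworth \cite{W22} described how $\I(M)$ changes when $M$ is cut along closed curves. The purpose of this paper is to give an elementary proof of his formula.

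We first define the terms. Let $\Gamma$ be a finite union of disjoint, oriented, smoothly embedded circles in the interior of $M$. Cutting along $\Gamma$ produces a surface $M_\Gamma$ with components $M_1,\dots,M_p$, and we set $\I(M_\Gamma)=\prod_i\I(M_i)$. Its boundary is
\[
X=\partial M\sqcup\Gamma_+\sqcup\Gamma_-\ ,
\]
where $\Gamma_+$ is the copy of $\Gamma$ whose boundary orientation is the given one. For a function $u$ on $X$ with restrictions $u_\pm$ to $\Gamma_\pm$, let
\[
\sigma u=u_++u_-\ ,\qquad \delta u=u_+-u_-\ .
\]
The $L^2$ adjoints are $\sigma^\ast f=(0,f,f)$ and $\delta^\ast f=(0,f,-f)$. The operator $\Lambda=\DN(M_\Gamma)$ in $L^2(X)$ is nonnegative, and its kernel $K$ is spanned by the characteristic functions $\chi_i$ of the $\partial M_i$. Because $M$ is connected, $W=\delta K\subset L^2(\Gamma)$ has dimension $p-1$.

The \emph{Neumann jump operator}, with Dirichlet conditions on $\partial M$, is
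\[
\Ncal=\Ncal(M,\Gamma):=\sigma\Lambda\sigma^\ast\ .
\]
The jump operator $\Ncal_A=\Ncal_A(M,\Gamma)$ for \emph{Alvarez conditions} \cite{W12,W22} acts on pairs of real functions $(f,h)\in L^2(\Gamma)\oplus W^\perp$. Denote real and imaginary parts by $'$ and $''$. For a complex function $\varphi$ on $M_\Gamma$, let $\psi=\ast\imath^\ast\dbar\varphi$ on $\Gamma_\pm$, where $\imath$ is the inclusion and $\ast$ is the Hodge star of the oriented curve $\Gamma$. Given a smooth pair $(f,h)$, take $\varphi$ harmonic with
\begin{equation}\label{eq:bvp}
\varphi''=\partial_n\varphi'=0\ \text{ on }\partial M\ ,\qquad
(\varphi'',\psi'')=(f,h)\ \text{ on both }\Gamma_\pm\ ,
\end{equation}
and set
\begin{equation}\label{eq:NA}
\Ncal_A(f,h):=(\delta\psi',\delta\varphi')\ .
\end{equation}
Here $h\perp W$ is the solvability condition for \eqref{eq:bvp}, and the additive constants in $\varphi'$ are chosen so that $\delta\varphi'\perp W$. This spells out the signs and the treatment of zero modes, which are implicit in \cite{W22}. For a disk it gives exactly the operator computed in \cite[\S3.1]{W22}.

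We shall see that $\Ncal_A$ is self-adjoint, invertible, and of order zero. Fix a positive elliptic pseudodifferential operator $Q$ of order one on $\Gamma$ with $\zeta_Q(0)=0$. The choice in \cite{W22} multiplies the $n$-th Fourier mode by $\max(|n|,1)$. For an invertible self-adjoint operator $B$ of order zero on $L^2(\Gamma)\oplus W^\perp$, the Friedlander--Guillemin determinant \cite{FG} is given by the finite part
\[
\log\Det_Q^\ast B:=\mathrm{f.p.}_{s=0}\,\tr\bigl(Q^{-s}\log|B|\bigr)\ ,
\]
where $Q$ acts on both entries of a pair and $\log|B|=\frac12\log B^2$ is extended by zero on $0\oplus W$.

Lastly, for $i\neq j$ let $\omega_{ij}$ be the total length of the curves in $\Gamma$ that have $M_i$ on one side and $M_j$ on the other. The \emph{weighted graph Laplacian} $\Delta_G$ is the symmetric $p\times p$ matrix of the quadratic form $\sum_{i<j}\omega_{ij}(c_i-c_j)^2$. As in \cite[\S6.1]{W22}, ${\det}^\ast\Delta_G$ is the product of its nonzero eigenvalues, which is $1$ if $p=1$.

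\begin{theorem}\label{thm:main}
For all $M$ and $\Gamma$ as above,
\[
\I(M)=\frac{2^{p-1}}{p}\ \I(M_\Gamma)\,\bigl({\det}^\ast\Delta_G\bigr)\,
\frac{\Det_Q^\ast\Ncal_A(M,\Gamma)}{(\Det\Ncal(M,\Gamma))^2}\ .
\]
\end{theorem}

This is \cite[Theorem 1.1]{W22}, under the same hypotheses, with one correction: the factor $2^{p-1}/p$ is printed there as $2$. The printed value does not hold in general, as a direct computation in Section \ref{sec:example} shows. The check for a disk cut along a circle of radius $r$ in \cite[\S3.1]{W22} has $p=2$, and it uses for ${\det}^\ast\Delta_G$ the value $2\pi r$ of the principal minor
\[
\tau:=\tfrac1p\,{\det}^\ast\Delta_G\ ,
\]
instead of the eigenvalue $4\pi r$. With $\tau$ in place of ${\det}^\ast\Delta_G$ our factor becomes $2^{p-1}$, in agreement with that check. The correction does not affect the applications in \cite{W22}, which use the formula either up to a bounded factor or twice with the same $p$.

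The proof in \cite{W22} passes through determinants of Laplacians on $M$. It first expresses $\I(M)$ through the Neumann and Dirichlet determinants, by means of conformal invariance \cite{GG}, the Polyakov--Alvarez formula \cite{Al}, and the Burghelea--Friedlander--Kappeler theorem \cite{BFK} on the double. It then applies variants, for surfaces with boundary, of that theorem and of the gluing theorem for Dolbeault Laplacians \cite{W12}. We need none of these results. We split a function on $X$ into its even part on $\Gamma_\pm$, its part on $\partial M$, and its odd part on $\Gamma_\pm$. Gaussian elimination in $\Lambda$ then has three pivots: $\frac12\Ncal$, $\DN(M)$, and a third operator $S$. Elimination in $\Ncal_A$ has the pivots $\frac12\Ncal$ and $-4S^{-1}$. The theorem follows by cancelling $\Det S$.

Several ingredients have precedents. Block elimination underlies the discrete gluing formula of Reshetikhin and Vertman \cite{RV}, and Schur's formula with one block of finite size is stated in \cite[Lemma 2.1]{W22}. A version of $2S^{-1}$ with a spectral parameter is the gluing operator of Kirsten and Lee \cite{KL} for Neumann conditions. Deformation to a model operator is how the disk is checked in \cite[\S3.1]{W22}. Korikov and Kokotov \cite{KK} use a linear deformation like the one in Step 4 below to compare $\Det^\ast\DN(M)$ with the determinant of the Hilbert transform.

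\section{The gluing formula}

\subsection{Preliminaries on determinants}
The three lemmas of this subsection are standard, and we include their proofs. Function spaces are real, and are complexified when we use Fourier modes. For a closed subspace $V$, we write $\Pi_V$ for the orthogonal projection and $A_V=\Pi_VA|_V$ for the compression of an operator $A$.

On a finite union $Y$ of oriented circles with arclength $x$, let $D=d/dx$ and
\[
E:=|D|+\Pi_{\ker D}\ .
\]
A circle of length $\ell$ contributes $1+2(2\pi/\ell)^{-s}\zeta(s)$ to $\zeta_E(s)=\tr E^{-s}$, where $\zeta$ is the Riemann zeta function. Hence $\zeta_E(0)=0$.

\begin{lemma}[cf.\ \cite{LU}]\label{lem:smooth}
For a compact Riemannian surface $\Sigma$ with boundary, $\DN(\Sigma)-E$ is a smoothing operator.
\end{lemma}

\begin{proof}
Near a boundary circle of length $\ell$ the metric is $m(x,y)^2dx^2+dy^2$, with $y\geq0$ and $m(x,0)=1$. Solve $m\,\partial_yz=i\,\partial_xz$ in formal powers of $y$. Borel's lemma then gives a smooth map $z=x+iy+O(y^2)$ to $\CC/\ell\ZZ$ that is holomorphic to infinite order at $y=0$. For $0<\xi\in(2\pi/\ell)\ZZ$ put $w=\rho(y)e^{i\xi z}$, where the cutoff $\rho$ equals $1$ near $0$ and is supported where $\imag z\geq y/2$. Each derivative of the Laplacian of $w$ is $O(\xi^ky^Ne^{-\xi y/2})$ for some $k$ and all $N$, and so is $O(\xi^{-\infty})$. By elliptic regularity, $w$ differs by $O(\xi^{-\infty})$ in $C^\infty$ from the harmonic function with the same boundary values. Since $-\partial_yw=\xi e^{i\xi x}$ at $y=0$, we get $(\DN(\Sigma)-E)e^{i\xi x}=O(\xi^{-\infty})$ in $C^\infty(\partial\Sigma)$. Complex conjugation handles $\xi<0$.
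\end{proof}

Call a closed subspace $V\subset L^2(Y)$ an \emph{$E$-subspace} if it is spanned by eigenfunctions of $E$, and the zeta function of $E_V$ is an integer plus a finite sum of terms $2(2\pi/\ell)^{-s}\zeta(s)$. Call an operator $A$ on such a space \emph{admissible} if it is self-adjoint and strictly positive, and $R=A-E_V$ is smoothing. In that case
\[
A^{-1}-E_V^{-1}=E_V^{-1}(RA^{-1}R-R)E_V^{-1}
\]
is smoothing too. By a \emph{path} we mean a family $A_t$, $0\le t\le1$, such that $A_t-A_0$ has an integral kernel that is smooth in all variables, including $t$.

\begin{lemma}[cf.\ \cite{Fo,FG}]\label{lem:var}
If $A$ is admissible on $V$, then $\Det A=\exp(-\zeta_A'(0))$ is defined and $\zeta_A(0)=\zeta_{E_V}(0)$. Along a path of admissible operators,
\[
\frac{d}{dt}\log\Det A_t=\tr(A_t^{-1}\dot A_t)\ .
\]
The same formula holds for $\Det_Q^\ast$ along a path of invertible self-adjoint operators of order zero.
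\end{lemma}

\begin{proof}
For $\real s\gg0$ we have $\frac{d}{dt}\tr A_t^{-s}=-s\tr(A_t^{-s-1}\dot A_t)$. As $\dot A_t$ is trace class, the right side is holomorphic for $\real s>-1$, and it vanishes at $s=0$. Integrating along the segment from $E_V$ to $A$ gives the first assertion. Integrating along any path and differentiating at $s=0$ gives the second.

In order zero, Cauchy's integral formula shows that $C_t=\log|A_t|-\log|A_0|$ is $C^1$ in trace norm, with $\frac{d}{dt}\tr C_t=\tr(A_t^{-1}\dot A_t)$. Since $C_t$ is trace class, $\tr(Q^{-s}C_t)\to\tr C_t$ as $s\downarrow0$.
\end{proof}

\begin{lemma}[Schur's formula]\label{lem:schur}
Let $A=(A_{ij})$ be admissible on an orthogonal sum $V_1\oplus V_2$ of $E$-subspaces. Then $A_{V_1}=A_{11}$ and $A/V_1:=A_{22}-A_{21}A_{11}^{-1}A_{12}$ are admissible, and
\[
(A/V_1)^{-1}=(A^{-1})_{V_2}\ ,\qquad \Det A=\Det A_{V_1}\cdot\Det(A/V_1)\ .
\]
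\end{lemma}

\begin{proof}
Clearly $A_{11}$ is admissible, and $A_{12}$ is smoothing because $E$ is block diagonal. Put
\[
T=\begin{pmatrix}0&A_{11}^{-1}A_{12}\\0&0\end{pmatrix},\qquad
A_t=(1+tT)^\ast\begin{pmatrix}A_{11}&0\\0&A/V_1\end{pmatrix}(1+tT)\ .
\]
Then $A_1=A$ and $(1+tT)^{-1}=1-tT$. This gives the positivity of $A/V_1$ and the formula for its inverse. Each $A_t$ is admissible, and $\tr(A_t^{-1}\dot A_t)=2\tr T=0$. So $\Det A_1=\Det A_0$ by Lemma \ref{lem:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $\mathbf 1_{\partial M}\in L^2(X)$ be the characteristic function of $\partial M$, and let $U_b\subset L^2(\partial M)$ consist of the functions of mean zero. Set
\[
Z=\RR\mathbf 1_{\partial M}\oplus\delta^\ast W\ ,\qquad
U_e=\sigma^\ast L^2(\Gamma)\ ,\qquad U_o=\delta^\ast(W^\perp)\ .
\]
These are mutually orthogonal $E$-subspaces, $\dim Z=p=\dim K$, and
\[
U:=Z^\perp=U_e\oplus U_b\oplus U_o\ .
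\]
We identify $U_e$ with $L^2(\Gamma)$ and $U_o$ with $W^\perp$ through the isometries $\sigma^\ast/\sqrt2$ and $\delta^\ast/\sqrt2$, which commute with $E$.

\medskip
\noindent{\bf Step 1. Removing the kernel.}
We claim that $\Lambda_U$ is admissible and that
\begin{equation}\label{eq:one}
\Det\Lambda_U=2^{1-p}\,\tau\,\ell(\partial M)\,\I(M_\Gamma)\ .
\end{equation}
Let $F:K\to Z$ be the orthogonal projection, and let $b_i=\ell(\partial M\cap\partial M_i)$. Expanding $\|\delta\sum c_i\chi_i\|^2$ shows that $\langle\delta\chi_i,\delta\chi_j\rangle=(\Delta_G)_{ij}$, as observed in \cite{W22}. Therefore
\[
F\chi_i=\frac{b_i}{\ell(\partial M)}\mathbf 1_{\partial M}+\tfrac12\delta^\ast\delta\chi_i\ ,\qquad
\langle F\chi_i,F\chi_j\rangle=\frac{b_ib_j}{\ell(\partial M)}+\tfrac12(\Delta_G)_{ij}\ .
\]
The kernel of $\Delta_G$ is spanned by $(1,\dots,1)$, so diagonalizing $\Delta_G$ shows that every entry of its adjugate equals $\tau$. By the identity $\det(C+vv^T)=\det C+v^T(\adj C)v$ and the relation $\sum b_i=\ell(\partial M)$, the Gram determinant of the $F\chi_i$ is $2^{1-p}\tau\,\ell(\partial M)$. The $\chi_i$ are orthogonal with $\|\chi_i\|^2=\ell(\partial M_i)$, and hence
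\begin{equation}\label{eq:angle}
\det(FF^\ast)=\det(F^\ast F)=\frac{2^{1-p}\,\tau\,\ell(\partial M)}{\prod_i\ell(\partial M_i)}\ .
\end{equation}
In particular $F$ is invertible, which means that
\begin{equation}\label{eq:transverse}
K\cap U=0\ ,\qquad Z\cap K^\perp=0\ .
\end{equation}
The first equality and Lemma \ref{lem:smooth} show that $\Lambda_U$ is admissible.

For $\varepsilon>0$, the operator $\Lambda_\varepsilon=\Lambda+\varepsilon\Pi_K$ is admissible on $U\oplus Z$ and has determinant $\varepsilon^p\Det^\ast\Lambda$. Lemma \ref{lem:schur} gives
\[
\Det\bigl((\Lambda_\varepsilon)_U\bigr)=\Det^\ast\Lambda\cdot\det\bigl((\varepsilon\Lambda_\varepsilon^{-1})_Z\bigr)\ .
\]
Let $\varepsilon\to0$. The left side tends to $\Det\Lambda_U$ by Lemma \ref{lem:var}. On the right, $\varepsilon\Lambda_\varepsilon^{-1}\to\Pi_K$ and $(\Pi_K)_Z=FF^\ast$. Now \eqref{eq:one} follows from \eqref{eq:angle}.

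\medskip
\noindent{\bf Step 2. Elimination in $\Lambda_U$.}
Put $V=U_e\oplus U_b$, and define admissible operators
\[
P:=\Lambda_{U_e}=\tfrac12\Ncal\ \text{ on }L^2(\Gamma)\ ,\qquad S:=\Lambda_U/V\ \text{ on }W^\perp\ .
\]
Two applications of Lemma \ref{lem:schur} yield
\[
\Det\Lambda_U=\Det P\cdot\Det(\Lambda_V/U_e)\cdot\Det S\ .
\]
Since $\zeta_P(0)=\zeta_E(0)=0$, we have $\Det P=\Det\Ncal$.

To identify the middle factor, take a smooth $f\in U_b$, extend it to a harmonic function $w$ on $M$, and let $u=f+\sigma^\ast(w|_\Gamma)\in V$ be the values of $w$ on $X$. Let $\nu$ be the unit normal to $\Gamma$ that is outward along $\Gamma_+$, and so inward along $\Gamma_-$. Then
\[
\Lambda u=\DN(M)f+\delta^\ast(\partial_\nu w)\ .
\]
The first term lies in $U_b$ and the second is orthogonal to $V$. Thus $\Lambda_Vu=\DN(M)f$, and so $(\Lambda_V^{-1})_{U_b}\DN(M)f=f$. By Lemma \ref{lem:schur}, $\Lambda_V/U_e$ is the restriction of $\DN(M)$ to $U_b$, whose determinant is $\ell(\partial M)\,\I(M)$. Comparing with \eqref{eq:one}, we obtain
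\begin{equation}\label{eq:two}
\I(M)\cdot\Det\Ncal\cdot\Det S=2^{1-p}\,\tau\,\I(M_\Gamma)\ .
\end{equation}

\medskip
\noindent{\bf Step 3. Elimination in $\Ncal_A$.}
For a smooth $k\in W^\perp$, let $u=\Lambda_U^{-1}\delta^\ast k$. Then $\Lambda u-\delta^\ast k$ lies in $Z$ and is orthogonal to $K$, so it vanishes by \eqref{eq:transverse}. Also $S^{-1}=\frac12\delta\Lambda_U^{-1}\delta^\ast$ by Lemma \ref{lem:schur}. Hence
\begin{equation}\label{eq:neumann}
\Lambda u=\delta^\ast k\ ,\qquad \delta u=2S^{-1}k\in W^\perp\ .
\end{equation}

On both copies of $\Gamma$ we have $\psi=\frac12(D\varphi-i\partial_\nu\varphi)$, that is,
\[
\psi'=\tfrac12(D\varphi'+\partial_\nu\varphi'')\ ,\qquad
\psi''=\tfrac12(D\varphi''-\partial_\nu\varphi')\ .
\]
So \eqref{eq:bvp} says that the boundary values on $X$ satisfy $\varphi''=\sigma^\ast f$ and $\Lambda\varphi'=\delta^\ast(Df-2h)$. Elements of $W$ are locally constant, so $Df-2h\in W^\perp$. From \eqref{eq:neumann} and the definition of $P$,
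\[
\delta\varphi'=2S^{-1}(Df-2h)\ ,\qquad \delta(\partial_\nu\varphi'')=\sigma\Lambda\sigma^\ast f=2Pf\ .
\]
Substituting in \eqref{eq:NA}, we find $\Ncal_A=B(P,S)$, where
\begin{equation}\label{eq:factor}
B(P,S):=\begin{pmatrix}P+DS^{-1}D&-2DS^{-1}\\2S^{-1}D&-4S^{-1}\end{pmatrix}
=L^\ast\begin{pmatrix}P&0\\0&-S^{-1}\end{pmatrix}L\ ,\qquad
L=\begin{pmatrix}1&0\\D&-2\end{pmatrix}.
\end{equation}
On smooth pairs in $L^2(\Gamma)\oplus W^\perp$, both $L$ and its formal adjoint $L^\ast$ are invertible, and their inverses are again differential operators.

\medskip
\noindent{\bf Step 4. The determinant of $\Ncal_A$.}
Consider the admissible operators $P_t=(1-t)E+tP$ and $S_t=(1-t)E_{W^\perp}+tS$, and let $B_t=B(P_t,S_t)$.

The operator $B_0$ is explicit. On the mode $e^{i\xi x}$, $\xi\ne0$, of any component of $\Gamma$, it is the matrix
\[
\begin{pmatrix}0&-2i\sgn\xi\\2i\sgn\xi&-4/|\xi|\end{pmatrix},
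\]
of determinant $-4$. On locally constant pairs it is $(f,h)\mapsto(f,-4h)$. So $B_0$ is invertible of order zero, and the two diagonal entries of $\log|B_0|$ add up to $(\log4)(1-\Pi_W)$. It follows that
\[
\log\Det_Q^\ast B_0=(\log4)\bigl(\zeta_Q(0)-\dim W\bigr)=(1-p)\log4\ .
\]
Moreover $\Det P_0=\Det S_0$, because $E$ is the identity on $W$.

By \eqref{eq:factor}, each $B_t$ is invertible on smooth pairs, and $B_t^{\pm1}-B_0^{\pm1}$ are smoothing. Thus $B_t$ is a path of invertible self-adjoint operators of order zero, and
\[
B_t^{-1}\dot B_t=L^{-1}\begin{pmatrix}P_t^{-1}\dot P_t&0\\0&-\dot S_tS_t^{-1}\end{pmatrix}L\ .
\]
Since $L$ is triangular with scalar diagonal, this conjugation leaves the diagonal entries, and hence the trace, unchanged. By Lemma \ref{lem:var}, $\Det_Q^\ast B_t\cdot\Det S_t/\Det P_t$ is independent of $t$. Comparing $t=1$ with $t=0$ gives
\begin{equation}\label{eq:three}
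\Det_Q^\ast\Ncal_A\cdot\Det S=4^{1-p}\Det\Ncal\ .
\end{equation}
Dividing \eqref{eq:two} by \eqref{eq:three} proves Theorem \ref{thm:main}. \qed

\section{An example}\label{sec:example}

We confirm the constant for every $p\geq2$ by separation of variables, with $Q$ as in \cite{W22}. Cut the flat cylinder $M=[0,pa]\times(\RR/2\pi\ZZ)$ into $p$ pieces of length $a$, along $p-1$ circles oriented in the same direction. On the Fourier mode $n\neq0$, the Dirichlet-to-Neumann operator of one piece is
\[
\frac{|n|}{\sinh|n|a}\begin{pmatrix}\cosh na&-1\\-1&\cosh na\end{pmatrix},
\]
with determinant $n^2$. On locally constant functions its eigenvalues are $0$ and $2/a$. The regularized product of $|n|$ over $n\neq0$ is $2\pi$, so one piece has $\I=2\pi/a$. The graph is a path with edge weights $2\pi$. Therefore
\[
\I(M)=\frac{2\pi}{pa}\ ,\qquad \I(M_\Gamma)=\Bigl(\frac{2\pi}{a}\Bigr)^p\ ,\qquad
{\det}^\ast\Delta_G=p\,(2\pi)^{p-1}\ .
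\]

Let $T_n$ be the tridiagonal matrix of size $p-1$ with $2\coth|n|a$ on the diagonal and $-1/\sinh|n|a$ next to it. On the mode $n\neq0$,
\[
\Ncal=|n|\,T_n\ ,\qquad
\Ncal_A=T_n\otimes\begin{pmatrix}0&-i\sgn n\\ i\sgn n&-2/|n|\end{pmatrix}.
\]
On locally constant functions, $a\Ncal$ is tridiagonal with entries $-1,2,-1$, and so has determinant $p$. All of these functions belong to $W$, so on the zero mode $\Ncal_A$ acts only on $f$, as $\frac12\Ncal$. The product $\Theta=\prod_{n\neq0}\det(T_n/2)$ converges, and using $2\zeta(0)=-1$ we find
\[
\Det\Ncal=p\,(\pi/a)^{p-1}\,\Theta\ ,\qquad \Det_Q^\ast\Ncal_A=p\,(8a)^{1-p}\,\Theta^2\ .
\]
Consequently
\[
\I(M_\Gamma)\,\bigl({\det}^\ast\Delta_G\bigr)\,\frac{\Det_Q^\ast\Ncal_A}{(\Det\Ncal)^2}
=2^{1-p}\,\frac{2\pi}{a}=\frac{p}{2^{p-1}}\,\I(M)\ ,
\]
as Theorem \ref{thm:main} asserts. For $p=3$ the constant is $4/3$, or $4$ if ${\det}^\ast\Delta_G$ is replaced by $\tau$. So the value $2$ fails under either normalization.

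\end{document}
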